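\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=25truemm,bottom=25truemm,left=27truemm,right=27truemm]{geometry}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{fact}[definition]{Fact}
\newtheorem{notation}[definition]{Notation}
\newtheorem*{maintheorem}{Theorem \ref{thm: main}}

\newcommand{\DA}{\mathsf{D}^{A_{N-1}}}
\newcommand{\DB}{\mathsf{D}^{B_N}}
\newcommand{\fA}{f^{A_{N-1}}}
\newcommand{\fB}{f^{B_N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}

\title[A Short Proof of the Branching Formula of Type B]
{A Short Proof of the Branching Formula\\ for $q$-Toda Functions of Type B}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
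We give a short algebraic proof of the Hoshino--Ohkubo--Shiraishi formula, which expands
the asymptotically free $B_N$ $q$-Toda function in those of type $A_{N-1}$.
The action of the boundary term is read off from a single coefficient of the eigenvalue
equation of type $A_N$. The eigenvalue equation of type $B_N$ then becomes
Lagrange interpolation in the variable $s+s^{-1}$.
\end{abstract}

\maketitle

\section{Introduction}

Write $\fA(x|s|q)$ and $\fB(x|s|q)$ for the asymptotically free $q$-Toda functions of types
$A_{N-1}$ and $B_N$ (Definitions \ref{def: fA} and \ref{def: fB}).
They are formal series in $x=(x_1,\ldots,x_N)$ whose coefficients are rational in $q$ and in
the spectral parameters $s=(s_1,\ldots,s_N)$.
For $\nu\in\ZZ^N$ we put $x^{-\nu}=\prod_i x_i^{-\nu_i}$ and
$q^{-\nu}s=(q^{-\nu_1}s_1,\ldots,q^{-\nu_N}s_N)$, and for $n\geq0$ we put
$(a;q)_n=\prod_{m=0}^{n-1}(1-q^ma)$.
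This paper gives a simpler proof of the following theorem, conjectured by Hoshino and Shiraishi
\cite{HS} and proved by Hoshino, Ohkubo and Shiraishi \cite{HOS}.

\begin{maintheorem}
For every $N\geq1$,
\begin{equation*}
\fB(x|s|q)=\sum_{\theta\in\ZZ_{\geq0}^N}e_\theta\,x^{-\theta}\fA(x|q^{-\theta}s|q),
\end{equation*}
with the coefficients
\begin{align}\label{eq: e}
e_\theta={}&\prod_{k=1}^N\frac{q^{(N-k+1)\theta_k}}{(q;q)_{\theta_k}(q/s_k^2;q)_{\theta_k}}\\
&\times\prod_{1\leq i<j\leq N}
\frac{1}{(qs_j/s_i;q)_{\theta_i}(q^{\theta_j-\theta_i+1}s_i/s_j;q)_{\theta_i}}\,
\frac{(q/s_is_j;q)_{\theta_i+\theta_j}}{(q/s_is_j;q)_{\theta_i}(q/s_is_j;q)_{\theta_j}}.\nonumber
\end{align}
\end{maintheorem}

The explicit formula in type A comes from the work of Gerasimov, Lebedev and Oblezin \cite{GLO1};
see also \cite{HS}.
For the differential Toda chain, Kharchev and Lebedev \cite{KL} constructed the wave functions of
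type A by a recursion in the rank. Iorgov and Shadura \cite{IS} wrote those of type B as
Mellin--Barnes integrals of those of type A, and Belousov, Derkachov and Khoroshkin \cite{BDK}
extended this to type BC.
The only earlier proof of Theorem \ref{thm: main} that we know is the one in \cite{HOS}.
It combines the eigenvalue equation of type A with a reflection symmetry of $\fA$,
a contiguity relation for $\fA$, and a recursion for $e_\theta$.
The symmetry is stated there without proof. Each of the other two is reduced to its own
multivariable rational identity, which is proved by an analysis of poles followed by a special
evaluation.

We keep the plan of \cite{HOS}, which is to split the $B_N$ operator into two operators of type A
and a boundary term $V$. Two observations remove most of the work.
First, the same $V$ is the term that couples the last particle of the $A_N$ chain to the others.
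The contiguity relation is therefore the coefficient of $x_{N+1}$ in the $A_N$ eigenvalue equation,
and it needs no separate verification.
Second, $e_\theta$ is the $A_N/A_{N-1}$ branching coefficient at $s_{N+1}=0$ times a simple factor,
whose only effect on the recursion is to replace each difference $a-b$ by
$(a+a^{-1})-(b+b^{-1})$. The recursion is then the top coefficient of Lagrange's interpolation
formula. This last step is a $q$-analogue of the interpolation in the squares of the spectral
parameters in \cite[Appendix B]{IS}. In place of the reflection symmetry we compute one commutator.

Section \ref{sec: AB} contains the definitions and the statement, and Section \ref{sec: proof}
contains the proof. The only result quoted there is the eigenvalue equation of type A,
which \cite{HOS} also quotes. Appendix \ref{app} proves that equation too, so that no step
depends on the literature.

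\section{$A_{N-1}$ and $B_N$ $q$-Toda functions}\label{sec: AB}

We treat $q,s_1,\ldots,s_N$ as indeterminates and work in the rings
\begin{align*}
\Lambda^{A_{N-1}}&=\mathbb{Q}(s,q)[[x_2/x_1,\ldots,x_N/x_{N-1}]],\\
\Lambda^{B_N}&=\mathbb{Q}(s,q)[[x_2/x_1,\ldots,x_N/x_{N-1},1/x_N]].
\end{align*}
Let $T_{q,x_i}$ be the substitution $x_i\mapsto qx_i$, let $\ve_1,\ldots,\ve_N$ be the standard basis
of $\ZZ^N$, and put $|\nu|=\sum_i\nu_i$.

\begin{definition}
The $q$-Toda operators on $\Lambda^{A_{N-1}}$ and $\Lambda^{B_N}$ are
\begin{align*}
\DA&=\sum_{i=1}^{N-1}s_i(1-x_{i+1}/x_i)T_{q,x_i}+s_NT_{q,x_N},\\
\DB&=\sum_{i=1}^{N-1}s_i(1-x_{i+1}/x_i)T_{q,x_i}+s_N(1-1/x_N)T_{q,x_N}\\
&\qquad+s_1^{-1}T_{q,x_1}^{-1}+\sum_{i=2}^Ns_i^{-1}(1-x_i/x_{i-1})T_{q,x_i}^{-1}.
\end{align*}
\end{definition}

\begin{definition}\label{def: fA}
The $q$-Toda function of type $A_{N-1}$ is
\begin{equation*}
\fA(x|s|q)=\sum_{\boldsymbol\theta}c_N(\boldsymbol\theta;s;q)
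\prod_{1\leq i<j\leq N}(x_j/x_i)^{\theta_{i,j}},
\end{equation*}
where $\boldsymbol\theta=(\theta_{i,j})_{1\leq i<j\leq N}$ runs over all arrays of non-negative
integers and
\begin{align}\label{eq: c}
c_N(\boldsymbol\theta;s;q)=\prod_{k=2}^N\ \prod_{1\leq i\leq j\leq k-1}
&\frac{1}{(q^{\sum_{a>k}(\theta_{i,a}-\theta_{j+1,a})}qs_{j+1}/s_i;q)_{\theta_{i,k}}}\\
&\times\frac{q^{\theta_{i,k}}}
{(q^{\theta_{j,k}-\theta_{i,k}-\sum_{a>k}(\theta_{i,a}-\theta_{j,a})}qs_i/s_j;q)_{\theta_{i,k}}}.
\nonumber
\end{align}
\end{definition}

\begin{fact}[\cite{GLO1,HS}; see also Appendix \ref{app}]\label{fact}
For every $N\geq1$,
\[
\DA\fA(x|s|q)=(s_1+\cdots+s_N)\fA(x|s|q).
\]
\end{fact}

\begin{notation}
For $\nu\in\ZZ^N$ put $\psi_\nu=x^{-\nu}\fA(x|q^{-\nu}s|q)$. For $\theta\in\ZZ^N_{\geq0}$ put
\begin{align}
d_\theta&=\prod_{k=1}^N\frac{q^{(N-k+1)\theta_k}}{(q;q)_{\theta_k}}
\prod_{1\leq i<j\leq N}
\frac{1}{(qs_j/s_i;q)_{\theta_i}(q^{\theta_j-\theta_i+1}s_i/s_j;q)_{\theta_i}},\label{eq: d}\\
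g_\theta&=\frac{\prod_{1\leq i<j\leq N}(q/s_is_j;q)_{\theta_i+\theta_j}}
{\prod_{i,j=1}^N(q/s_is_j;q)_{\theta_i}},\label{eq: g}
\end{align}
so that \eqref{eq: e} reads $e_\theta=d_\theta g_\theta$.
We set $d_\theta=e_\theta=0$ when $\theta$ has a negative entry.
\end{notation}

Take Definition \ref{def: fA} in $N+1$ variables, and write $u=s_{N+1}$ and
$\theta_i=\theta_{i,N+1}$. The factors of \eqref{eq: c} with $k=N+1$ give
$d_\theta/\prod_i(qu/s_i;q)_{\theta_i}$, and the others give $c_N$ at $q^{-\theta}s$. Thus
\begin{equation}\label{eq: A branching}
f^{A_N}(x,x_{N+1}|s,u|q)=\sum_{\theta\in\ZZ^N_{\geq0}}
\frac{d_\theta}{\prod_{i=1}^N(qu/s_i;q)_{\theta_i}}\,x_{N+1}^{|\theta|}\,\psi_\theta .
\end{equation}

\begin{definition}\label{def: fB}
The $q$-Toda function $\fB(x|s|q)$ is the element of $\Lambda^{B_N}$ with constant term $1$
such that $\DB\fB=\sum_{i=1}^N(s_i+s_i^{-1})\fB$.
\end{definition}

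In both types, a solution of the eigenvalue equation is determined by its constant term.
Indeed, in a nonzero solution choose a monomial $x^{-\nu}$ of least degree in the generators of
the ring. Comparing its coefficients shows that the eigenvalue is unchanged by
$s\mapsto q^{-\nu}s$, and this forces $\nu=0$.

\begin{theorem}[\cite{HOS}]\label{thm: main}
For every $N\geq1$, with $e_\theta$ as in \eqref{eq: e},
\begin{equation}\label{eq: main}
\fB(x|s|q)=\sum_{\theta\in\ZZ^N_{\geq0}}e_\theta\,\psi_\theta .
\end{equation}
\end{theorem}

Since $\psi_\theta$ is homogeneous of degree $-|\theta|$ in $x$, the right hand side is a
well-defined element of $\Lambda^{B_N}$ with constant term $1$.

\section{Proof of Theorem \ref{thm: main}}\label{sec: proof}

Put $S_i=s_iT_{q,x_i}$. Put $z_i=x_{i+1}/x_i$ for $1\leq i<N$, and $z_0=z_N=0$. In terms of
\[
H_+=\sum_{i=1}^N(1-z_i)S_i,\qquad H_-=\sum_{i=1}^N(1-z_{i-1})S_i^{-1},\qquad V=x_N^{-1}S_N,
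\]
the three operators that concern us are
\begin{equation}\label{eq: split}
\DA=H_+,\qquad \mathsf{D}^{A_N}=H_+-x_{N+1}V+uT_{q,x_{N+1}},\qquad \DB=H_++H_--V.
\end{equation}
We first find how $H_\pm$ and $V$ act on $\psi_\nu$. The map
$h(x|s)\mapsto x^{-\nu}h(x|q^{-\nu}s)$ commutes with every $x_i$ and $S_i$, and it sends $\psi_\mu$
to $\psi_{\mu+\nu}$. So it suffices to prove the next two propositions for $\nu=0$.

\begin{proposition}\label{prop: H}
We have $H_\pm\psi_\nu=\sum_{i=1}^N(q^{-\nu_i}s_i)^{\pm1}\,\psi_\nu$.
\end{proposition}

\begin{proof}
For $H_+$ this is Fact \ref{fact}. Let $A_i$ and $B_i$ be the $i$-th summands of $H_+$ and $H_-$.
Clearly $[A_i,B_j]=0$ for $j\neq i,i+1$, and
\begin{align*}
A_iB_{i+1}&=(1-z_i)(1-z_i/q)S_iS_{i+1}^{-1}=B_{i+1}A_i,\\
[A_i,B_i]&=(1-z_i)(1-qz_{i-1})-(1-z_{i-1})(1-qz_i)=(q-1)(z_i-z_{i-1}).
\end{align*}
The sum telescopes, so $[H_+,H_-]=0$. Hence $H_-\psi_0$ solves the same eigenvalue equation as
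$\psi_0$. Its constant term is $\sum_is_i^{-1}$, so it equals $\sum_is_i^{-1}\psi_0$.
\end{proof}

The next statement is the contiguity relation of \cite{HOS}.

\begin{proposition}\label{prop: V}
We have $V\psi_\nu=\sum_{k=1}^Nv_k(q^{-\nu}s)\,\psi_{\nu+\ve_k}$, where
\begin{equation}\label{eq: v}
v_k(s)=(q^{-1}-1)s_k\,d_{\ve_k}=\frac{q^{N-k}s_k}{\prod_{j>k}(1-qs_j/s_k)(1-s_k/s_j)}.
\end{equation}
\end{proposition}

\begin{proof}
At $u=0$, Fact \ref{fact} for $A_N$ says that $H_+-\sum_is_i-x_{N+1}V$ annihilates the series
\eqref{eq: A branching}, which begins $\psi_0+x_{N+1}\sum_kd_{\ve_k}\psi_{\ve_k}$.
The coefficient of $x_{N+1}$ gives
\[
V\psi_0=\Big(H_+-\sum_is_i\Big)\sum_kd_{\ve_k}\psi_{\ve_k}
=\sum_k(q^{-1}-1)s_k\,d_{\ve_k}\psi_{\ve_k}.\qedhere
\]
\end{proof}

We also recall Lagrange's formula. For $N$-tuples $a$ and $b$, with the $b_j$ distinct,
\begin{equation}\label{eq: Lagrange}
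\prod_j(y-a_j)-\prod_j(y-b_j)=\sum_kw_k(b,a)\prod_{j\neq k}(y-b_j),\qquad
w_k(b,a):=\frac{\prod_{j}(b_k-a_j)}{\prod_{j\neq k}(b_k-b_j)},
\end{equation}
because both sides have degree less than $N$ in $y$ and agree at $y=b_1,\ldots,b_N$.
The coefficient of $y^{N-1}$ is
\begin{equation}\label{eq: top}
\sum_j(b_j-a_j)=\sum_kw_k(b,a).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Apply $\DB-\sum_i(s_i+s_i^{-1})$ to the right hand side of \eqref{eq: main}.
By \eqref{eq: split} and the two propositions, the result is a sum of multiples of the
$\psi_\theta$. Fix $\theta\in\ZZ_{\geq0}^N$, and write $t=q^{-\theta}s$,
$\hat s_i=s_i+s_i^{-1}$ and $\hat t_i=t_i+t_i^{-1}$. We must show that the coefficient of
$\psi_\theta$, namely
\begin{equation}\label{eq: goal}
e_\theta\sum_j(\hat t_j-\hat s_j)-\sum_kv_k(q^{\ve_k}t)\,e_{\theta-\ve_k},
\end{equation}
is zero.

Suppose that $\theta_k\geq1$. The last symbol in \eqref{eq: d} is $(qt_i/t_j;q)_{\theta_i}$, and
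lowering $\theta_k$ by one replaces $t_k$ by $qt_k$. The index $k$, the pairs $(j,k)$ and the pairs
$(k,j)$ in \eqref{eq: d} therefore contribute, in this order,
\[
\frac{d_{\theta-\ve_k}}{d_\theta}=\frac{1-s_k/t_k}{q^{N-k+1}}\cdot
\prod_{j<k}\frac{1-s_j/t_k}{1-t_j/t_k}\cdot\prod_{j>k}(1-s_j/t_k)(1-qt_k/t_j).
\]
From \eqref{eq: v} and \eqref{eq: g} we have
\[
v_k(q^{\ve_k}t)=\frac{q^{N-k+1}t_k}{\prod_{j>k}(1-t_j/t_k)(1-qt_k/t_j)},\qquad
\frac{g_{\theta-\ve_k}}{g_\theta}=\frac{\prod_j(1-1/t_ks_j)}{\prod_{j\neq k}(1-1/t_kt_j)}.
\]
The product of the first two of these three formulas is
\begin{equation}\label{eq: ratio A}
v_k(q^{\ve_k}t)\,d_{\theta-\ve_k}=d_\theta\,w_k(t,s).
\end{equation}
Since $(a-b)(1-1/ab)=(a+a^{-1})-(b+b^{-1})$, multiplying by the third gives
\begin{equation}\label{eq: ratio B}
v_k(q^{\ve_k}t)\,e_{\theta-\ve_k}=e_\theta\,w_k(\hat t,\hat s).
\end{equation}
If $\theta_k=0$, then $t_k=s_k$, and \eqref{eq: ratio A} and \eqref{eq: ratio B} still hold
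because both sides vanish. Hence \eqref{eq: goal} is zero, by \eqref{eq: top} with
$(b,a)=(\hat t,\hat s)$.
\end{proof}

\appendix

\section{Proof of Fact \ref{fact}}\label{app}

This appendix is needed only by a reader who prefers not to quote Fact \ref{fact}.
The case of one variable is trivial. We assume the case of $N$ variables, and hence
Proposition \ref{prop: H}, and deduce the case of $N+1$ variables.

The first step is to obtain Proposition \ref{prop: V} from this hypothesis alone.
We do so by expanding $x_N^{-1}\psi_0$; the resulting formula is a form of the known dual
difference equation (cf.\ \cite{GLO3}). Since $\psi_\nu$ has leading term $x^{-\nu}$, there is a
unique expansion $x_N^{-1}\psi_0=\sum_\nu p_\nu\psi_\nu$, indexed by the monomials $x^{-\nu}$ of
$x_N^{-1}\Lambda^{A_{N-1}}$. Here $|\nu|=1$ throughout, and $p_{\ve_N}=1$.
Only the last summands of $H_\pm$ fail to commute with the second entries in
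\[
[H_+,x_N^{-1}]=(q^{-1}-1)V,\qquad [H_-,V]=(q-1)x_N^{-1},
\]
and both relations follow at once. Applying them to $\psi_0$, we see that $p_\nu\neq0$ implies
\[
\sum_i(q^{-\nu_i}-1)s_i\cdot\sum_j(q^{\nu_j}-1)s_j^{-1}=(q^{-1}-1)(q-1).
\]
No term $s_i/s_j$ with $i\neq j$ may occur on the left, so $\nu$ is one of the $\ve_k$. Thus
\begin{equation}\label{eq: Pieri}
x_N^{-1}\psi_0=\sum_kp_{\ve_k}\psi_{\ve_k},\qquad V\psi_0=\sum_ks_kp_{\ve_k}\psi_{\ve_k}.
\end{equation}
If $N\geq2$, let primes denote the objects in $N-1$ variables. By \eqref{eq: A branching},
\[
\psi_0=\psi_0'+x_N\sum_{k<N}\frac{d'_{\ve_k}}{1-qs_N/s_k}\,\psi'_{\ve_k}+O(x_N^2).
\]
The $\psi'_{\ve_k}$ are linearly independent, so the coefficient of $x_N^0$ in the first equation
of \eqref{eq: Pieri} gives
\[
p_{\ve_k}=d'_{\ve_k}\Big(\frac1{1-qs_N/s_k}-\frac1{1-s_N/s_k}\Big)=(q^{-1}-1)d_{\ve_k}\qquad(k<N).
\]
Also $p_{\ve_N}=1=(q^{-1}-1)d_{\ve_N}$. This proves Proposition \ref{prop: V}.

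The second step is the rank recursion, in the manner of \cite{KL}.
It uses \eqref{eq: ratio A}, which was derived from the definitions of $d_\theta$ and $v_k$ only.
Apply $\mathsf{D}^{A_N}$, in the form \eqref{eq: split}, to \eqref{eq: A branching}.
With $t=q^{-\theta}s$, the coefficient of $x_{N+1}^{|\theta|}\psi_\theta$ gets multiplied by
\[
\sum_jt_j+uq^{|\theta|}-\sum_kw_k(t,s)(1-u/t_k).
\]
Now $\sum_kw_k(t,s)=\sum_j(t_j-s_j)$ by \eqref{eq: top}, and $\sum_kw_k(t,s)/t_k=1-q^{|\theta|}$ by
\eqref{eq: Lagrange} at $y=0$. The multiplier is therefore $s_1+\cdots+s_N+u$, as required.
\qed

\end{document}
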